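\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\git}{/\!\!/}
\newcommand{\hM}{\widehat{M}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\sm}{\smallsetminus}

\title[Degree two Enriques surfaces]{Cohomology of the moduli space of degree two Enriques surfaces and of its Baily--Borel compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

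\begin{abstract}
We determine all the rational Betti numbers of the moduli space of numerically polarized Enriques surfaces of degree 2 and of its period space, as well as the ordinary and intersection Betti numbers of its Baily--Borel, semi-toric and GIT compactifications. For the moduli space, the period space and the Baily--Borel compactification we do the same in every even degree, for the polarizations lying in a hyperbolic plane. The proof presents the semi-toric compactification as a quotient of a space of curves on quadrics and describes its boundary explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the moduli space of Enriques surfaces with at worst rational double points and an ample numerical polarization of degree 2. It is the complement of a divisor in a 10-dimensional arithmetic quotient $F$, the period space. Horikawa \cite{Hor78} described the general member of $M$ by a curve of bidegree $(4,4)$ on $\PP^1\times\PP^1$ invariant under an involution. This leads to a GIT compactification $M^{GIT}$, whose points were classified by Shah \cite{Sha81}. Sterk \cite{Ste91,Ste95} described the Baily--Borel compactification $M^{BB}$ of $F$. He related it to $M^{GIT}$ through a semi-toric compactification and a resolution of the period map, which he called the Shah compactification (see also \cite{Loo03}). More recent work concerns the compactification by stable pairs \cite{AEGS25} and the singularities of $M^{GIT}$ and $M^{BB}$ \cite{She26}.

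Using Kirwan's method \cite{Kir86}, Fortuna \cite{For23} computed the intersection Betti numbers of $M^{GIT}$ and the Betti numbers of its Kirwan blow-up, and he deduced $H^i(M^{GIT})$ for $i\geq13$. He raised the problem of comparing the cohomology of the compactifications studied by Sterk. To our knowledge this has remained open, as has the cohomology of $M$ and $F$ themselves. The closest precedent is the case of K3 surfaces of degree 2, treated by Kirwan and Lee \cite{KL89} and corrected in \cite{COP23}.

In this article we compute all of these groups. We write $\hM$ for the semi-toric compactification attached to the divisor of special polarizations. As a resolution of the period map we use the normalised graph $\tM$ of the birational map $\hM\dashrightarrow M^{GIT}$. Both are constructed in Section \ref{sec:git}.

\begin{theorem}\label{thm:main}
The Betti numbers and intersection Betti numbers of these spaces are as follows, where the last column lists all the non-zero ones of odd degree.
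\begin{center}\small
\begin{tabular}{r|ccccccccccc|l}
$i$&0&2&4&6&8&10&12&14&16&18&20&\\ \hline \rule{0pt}{2.6ex}
$H^i(M)$&1&1&0&0&0&0&0&0&1&3&0&$b_{15}=2,\ b_{17}=4$\\
$H^i(F)$&1&2&4&5&7&5&4&2&2&5&0&$b_{13}=2,\ b_{15}=3,\ b_{17}=8$\\
$H^i(M^{BB})$&1&1&2&2&4&5&7&5&4&2&1&$b_5=3,\ b_7=2$\\
$H^i(\hM)$&1&2&3&3&4&5&7&5&4&2&1&$b_7=1$\\
$H^i(\tM)$&1&3&4&4&5&7&9&7&5&3&1&$b_7=1$\\
$H^i(M^{GIT})$&1&1&1&1&1&1&3&2&2&1&1&$b_7=1$\\ \hline \rule{0pt}{2.8ex}
$IH^i(M^{BB})=IH^i(\hM)$&1&2&4&5&7&7&7&5&4&2&1&\\
$IH^i(\tM)$&1&3&5&7&9&9&9&7&5&3&1&\\
$IH^i(M^{GIT})$&1&1&2&2&3&3&3&2&2&1&1&
\end{tabular}
\end{center}
All Hodge numbers of type $(r,s)$ with $r\neq s$ vanish.
\end{theorem}

The last row is Fortuna's, and we obtain a new proof of it. The weights of all the groups are given in the body of the paper. The method extends to every even degree.

\begin{theorem}\label{thm:higher}
Let $h=ae_1+be_2\in U\oplus E_8(-1)$, where $e_1,e_2$ is the standard basis of $U$ and $a>b\geq1$ are coprime, so that $h^2=2ab$. The moduli space $M_h$, the period space $F_h$ and its Baily--Borel compactification have the following Betti numbers.
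\begin{center}\small
\begin{tabular}{r|ccccccccccc|l}
$i$&0&2&4&6&8&10&12&14&16&18&20&\\ \hline \rule{0pt}{2.6ex}
$H^i(M_h)$&1&1&0&0&0&0&0&0&1&5&0&$b_{15}=2,\ b_{17}=6$\\
$H^i(F_h)$&1&2&5&6&9&6&5&2&2&9&0&$b_9=1,\ b_{13}=b_{15}=3,\ b_{17}=12$\\
$H^i(M_h^{BB})$&1&1&2&2&5&6&9&6&5&2&1&$b_5=b_7=3,\ b_{11}=1$\\
$IH^i(M_h^{BB})$&1&2&5&6&9&9&9&6&5&2&1&
\end{tabular}
\end{center}
\end{theorem}

We do not treat the remaining polarizations, the toroidal and stable pair compactifications, or the open subset of $M$ parametrizing smooth surfaces.

Our main tool is the GIT model of the semi-toric compactification for hyperelliptic quartic K3 surfaces, due to Laza and O'Grady \cite{LO21}, who also suggested using it to compute cohomology. We use it through its interpretation by K-stability, due to Ascher, DeVleming and Liu \cite{ADL23}.

The paper is organised as follows. Section \ref{sec:hor} recalls Horikawa's model and the results we quote. Section \ref{sec:git} constructs $\hM$ and $\tM$. In Section \ref{sec:cohgit} we compute $H^*(M^{GIT})$, and in Section \ref{sec:semi} the cohomology and intersection cohomology of $\hM$ and $\tM$. Section \ref{sec:bd} describes the boundary of $\hM$. This is used in Section \ref{sec:bb} to finish the proof of Theorem \ref{thm:main}. Theorem \ref{thm:higher} is proved in Section \ref{sec:higher}.

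\subsection*{Notation and conventions}
Varieties are complex and cohomology has rational coefficients. We write $P_t$ and $P_t^c$ for the Poincar\'e polynomials of $H^*$ and $H^*_c$. A variety is called \emph{Tate} if $H_c^{2r+1}=0$ and $H^{2r}_c$ is a sum of copies of $\QQ(-r)$, for all $r$. A variety stratified by Tate varieties is Tate, and $P^c_t$ is additive on the strata. Varieties related by a finite bijective morphism are homeomorphic, and we do not distinguish between them.

The middle intersection complex $IC_Y$ is normalised to start in degree 0. All exact sequences below are sequences of mixed Hodge structures, with $EG$ replaced by algebraic approximations. For a projective variety $Y$ we use the following standard facts \cite{Del74,BBD82,Sai90}. The group $IH^k(Y)$ is pure of weight $k$, and Poincar\'e duality and hard Lefschetz hold for it. The group $H^k(Y)$ and the stalks of $\calH^k(IC_Y)$ have weights at most $k$. If $H^k(Y)$ is pure of weight $k$, then it injects into $IH^k(Y)$, and into $H^k(Y')$ for every projective $Y'$ surjecting onto $Y$.

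\section{Horikawa's model and the period space}\label{sec:hor}

Let $N=U\oplus U(2)\oplus E_8(-2)$. Its discriminant group is the reduction of $U\oplus E_8(-1)$ modulo 2. For a primitive $h\in U\oplus E_8(-1)$ with $h^2>0$, let $\Gamma_h\subset O^+(N)$ consist of the isometries that act on the discriminant group as an element of the stabiliser of $h$ does \cite{GH16}. The period space $F_h$ is the quotient of the type IV domain of $N$ by $\Gamma_h$, and $M_h\subset F_h$ is the complement of the divisor defined by the $(-2)$-vectors. We drop the index when $h=e_1+e_2$.

Let $\PP^3$ have coordinates $(u,v)=(u_0,u_1,v_0,v_1)$. Put $\iota(u,v)=(u,-v)$, and let $\calG$ be the centraliser of $\iota$ in $\mathrm{PGL}_4$. A \emph{pair} $(Q,B)$ consists of a normal quadric $Q$ and a quartic section $B=\{f=0\}$ of it. The pair is \emph{even} if both equations can be chosen $\iota$-invariant. We call it lc or klt if $(Q,\frac12B)$ is log canonical or Kawamata log terminal. A pair is klt exactly when the double covering of $Q$ branched over $B$ is a K3 surface with rational double points. Let $F_{hyp}$ be the period space of these hyperelliptic quartic K3 surfaces.

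\begin{theorem}[{\cite{Hor78,Ste91}, see \cite[\S\S2--3]{AEGS25}}]\label{thm:sterk}\leavevmode
\begin{enumerate}[(i)]
\item The points of $M$ correspond to the $\calG$-orbits of even klt pairs such that $B$ contains no fixed point of $\iota$.
\item Passing to the K3 covering gives a finite morphism $F\to F_{hyp}$. It extends to a finite morphism of Baily--Borel compactifications which maps boundary to boundary.
\item The boundary of $M^{BB}$ consists of five points and nine curves. Labelled by the points in their closures, the curves are $12$, $13$, $14$, $15$, $245$, $34$, $35$, $45$, $55$, the last containing only the point $5$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{LO21}, \cite[Theorems 1.1--1.3]{ADL23}}]\label{thm:LO}
For $c<\frac12$ close to $\frac12$, the pairs such that $(Q,cB)$ is K-semistable form an open subset $\mathcal V$ of the space of $(2,4)$ complete intersections, independent of $c$. It has a projective good quotient $\mathcal V\git\mathrm{PGL}_4$. This quotient is Looijenga's semi-toric compactification of $F_{hyp}$ attached to the divisor of quadric cones, and the preimage of $F_{hyp}$ in $\mathcal V$ is the set of klt pairs.
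\end{theorem}

Up to $\calG$, every even pair has the form
\begin{equation}\label{eq:nf}
Q:\ g(u)=v_0v_1,\qquad f=f_++f_0(u)+f_-.
\end{equation}
Here $g\neq0$ and $f_0$ are binary forms of degree 2 and 4, $f_+\in v_0^2\langle u_0^2,u_0u_1,u_1^2,v_0^2\rangle$ and $f_-\in v_1^2\langle u_0^2,u_0u_1,u_1^2,v_1^2\rangle$. We let $R\cong\CC^*$ act by $(v_0,v_1)\mapsto(sv_0,s^{-1}v_1)$. The multiplicity of $B$ at a fixed point of $\iota$ in the smooth locus of $Q$ is even. It is at least 4 at one of the two points with $u=0$ exactly when $f_+=0$ or $f_-=0$, and then the quartic part of $f$ at that point is $f_0$.

If $Q$ is smooth, we take $g=u_0u_1$ and affine coordinates $x,y$ on $Q=\PP^1\times\PP^1$ with $u=(1,xy)$ and $v=(x,y)$. The four invariant lines are called \emph{edges}.

If $Q$ is a cone, we take $g=u_0^2$. Then $Q=\PP(1,1,2)$, with $v_i=w_i^2$, $u_0=w_0w_1$ and $u_1=w_2$. The stabiliser of $Q$ in $\calG$ is generated by the substitutions $u_1\mapsto u_1+cu_0$ and by the group $H\cong(\CC^*)^2\rtimes\zz$ which scales and exchanges $w_0,w_1$. The pair is klt at the vertex exactly when $u_0^2\nmid f_0$.

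\section{The GIT and semi-toric compactifications}\label{sec:git}

In this section we list the points of $M^{GIT}$ and $\hM$, and we resolve the birational map between them.

\subsection{Background on GIT}
Let $X\cong\PP^{12}$ be spanned by the monomials $x^iy^j$ with $0\leq i,j\leq4$ and $i+j$ even. Let $G=(\CC^*)^2\rtimes D_8$ be the stabiliser of the smooth quadric in $\calG$, so that $M^{GIT}=X\git G$. We recall the following from \cite[\S5]{Sha81} and \cite{For23}.

A curve is semistable if its Newton polygon contains $(2,2)$. It is stable if it contains no double edge and has multiplicity at most 2 at the fixed points. The complement of $S_0=X^s/G$ is $Z=Z_1\cup Z_2$. Here $Z_1$ is the threefold of curves $f=f_0(u)$, and $Z_2\cong\PP^1$ consists of the curves $y^2(ax^4+bx^2+a)$. They meet only at $p=[x^2y^2]$, whose stabiliser is $G$. At the other strictly polystable curves the identity component of the stabiliser is $R$, respectively the scaling of $y$. It is inverted by an element of the stabiliser, namely $v_0\leftrightarrow v_1$, respectively $y\mapsto1/y$.

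Let $\Theta\subset Z_1$ be the locus where $f_0$ has a triple factor. It consists of the curves $(u_0+u_1)^3\ell(u)$, with $\ell\in\PP^1$ taken modulo $u_0\leftrightarrow u_1$. Hence $\Theta\cong\PP^1$.

\subsection{The semi-toric compactification}
Let $\calU\subset\mathcal V$ be the set of even pairs. It is smooth and irreducible, and it is a connected component of the fixed locus of $\iota$. By Luna's theorem \cite{Lun75}, the good quotient
$$\hM:=\calU\git\calG$$
is finite over $\mathcal V\git\mathrm{PGL}_4$. It is therefore a normal projective variety. By Theorem \ref{thm:sterk}, $F$ and $M^{BB}$ are the normalisations of their images in $F_{hyp}$ and its Baily--Borel compactification, taken in the function field of $\hM$. So there is a birational morphism
$$\rho:\hM\to M^{BB}.$$
It is an isomorphism over $F$, and $\rho^{-1}(F)$ is the locus of klt pairs.

\begin{prop}\label{prop:U}
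An even pair lies in $\calU$ if and only if it is lc and, when $Q$ is a cone, $u_0^2\nmid f_0$.
\end{prop}

\begin{proof}
We use the valuative criterion, the toric criterion and the openness of K-semistability (see \cite{Xu25}). The first says that $(Q,cB)$ is K-semistable if and only if
\begin{equation}\label{eq:beta}
A_Q(E)-c\operatorname{ord}_EB-(1-2c)S_Q(E)\geq0
\end{equation}
for every divisor $E$ over $Q$. Letting $c$ tend to $\frac12$, we see that a pair in $\calU$ is lc. The exceptional curve over the vertex of a cone has $A_Q=1$ and $S_Q=\frac43$. If $u_0^2\mid f_0$, then $B$ has order at least 2 along it, and \eqref{eq:beta} fails.

Conversely, \eqref{eq:beta} is affine in $c$, and it holds at $c=\frac12$ for an lc pair. So it suffices to prove K-semistability for one $c_0\in[0,\frac12)$. If $Q$ is smooth, take $c_0=0$. On the cone, $B$ degenerates to $w_2^4$ or $w_0w_1w_2^3$. A toric pair $(\PP(1,1,2),\sum c_i\{w_i=0\})$ is K-semistable when the three numbers $\deg(w_i)(1-c_i)$ agree. Thus the coefficient $\frac18$, respectively $\frac15$, works.
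\end{proof}

Write $\calU=\calU_0\sqcup\calU_1\sqcup\calU_2$, according to whether $Q$ is smooth, a cone with vertex outside $B$, or a cone with vertex on $B$. Let $\hM_i$ be the image of $\calU_i$. We call an even pair on a cone \emph{stable} if $u_0^2\nmid f_0$, $f_+\neq0$ and $f_-\neq0$.

\begin{prop}\label{prop:orbits}
Each $\calU_i$ is the full preimage of $\hM_i$, and $\hM_0=M^{GIT}\sm\Theta$. The closed orbits in $\calU_1\cup\calU_2$ are those of
\begin{enumerate}[(i)]
\item the stable pairs, which have finite stabiliser;
\item the pairs with $f=f_0$, where $u_0^2\nmid f_0$ and $f_0$ has no triple factor. Their stabiliser has identity component $R$ and contains $v_0\leftrightarrow v_1$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that stable pairs, on either quadric, are lc. Otherwise, for some $c<\frac12$ the multiplier ideal of $(Q,cB)$ defines a non-empty $\iota$-invariant subscheme $Y$. Nadel vanishing gives $\chi(\calO_Y)=1$, so $\iota$ does not act freely on $Y$. But stability implies that $(Q,cB)$ is klt at every fixed point, a contradiction.

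Next let $f=f_0+f_+$, with $u_0^2\nmid f_0$ if $Q$ is a cone. If $f_0$ is zero or has a triple factor, then the pair is not lc at the point of multiplicity at least 4. Otherwise the pair degenerates to $f=f_0$, a sum of members of a pencil of plane sections with multiplicities at most 2. Blowing up the two base points shows that this limit is lc, hence so is the pair. The curves of $Z_2$ are also lc. Finally, testing toric valuations shows that the Newton polygon of an lc pair contains $x^2y^2$, respectively $w_0^2w_1^2w_2^2$. It follows that $X\cap\calU$ is the preimage of $M^{GIT}\sm\Theta$ in $X^{ss}$.

Now suppose that a non-trivial one-parameter subgroup $\mu$ of $\calG$ degenerates $(Q,B)$ to a pair $(Q_0,B_0)\in\calU$, where $Q_0$ is a cone. We may assume that $Q_0$ is $u_0^2=v_0v_1$ and that $\mu$ is diagonal. The Newton polygon of $B_0$ lies on a line orthogonal to $\mu$, and it contains $u_0^2u_1^2$ and one of $u_1^4$, $u_0u_1^3$. So the image of $\mu$ is $R$, and $B_0$ has an equation $f_0(u)$. Up to exchanging $v_0$ and $v_1$, the quadric $Q$ is then $u_0^2=v_0(v_1+cv_0)$. After a change of the coordinate $v_1$ we have $Q=Q_0$ and $f=f_0+f_+$. By the Hilbert--Mumford criterion, every pair reaches its closed orbit along a one-parameter subgroup, and the remaining assertions follow.
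\end{proof}

Let $S_i\subset\hM_i$ be the stable locus and put $S=S_0\cup S_1\cup S_2$. Its complement is $\hZ=\hZ_1\cup Z_2$, where $\hZ_1$ is the irreducible threefold of pairs with $f=f_0$.

\subsection{Resolution of the period map}
\begin{prop}\label{prop:graph}
The morphism $\sigma:\tM\to\hM$ is an isomorphism outside $\hM_2$, and its fibres over $\hM_2$ are copies of $\PP^1$. Near these fibres, $\tM$ is the quotient of a smooth variety by $H\times\zz$. The closed orbits of this variety with infinite stabiliser lie over the irreducible threefold $\sigma^{-1}(\hZ_1)$. Their stabilisers have identity component $R$ and contain $v_0\leftrightarrow v_1$.
\end{prop}

\begin{proof}
Consider the 12-dimensional $H$-invariant family of pairs \eqref{eq:nf} with
$$g=u_0^2-\delta u_1^2,\qquad f_0=\kappa u_1^4+u_0u_1^3+a_3u_0^3u_1+a_4u_0^4 .$$
It is a transversal slice along $\calU_2=\calG\times_H(\calU\cap\{\delta=\kappa=0\})$. By \cite{Lun73}, its quotient by $H$ is a local model for $\hM$ along $\hM_2$. Put $\delta=s^2$ and $u_1'=su_1$. The quadric becomes the fixed smooth quadric $u_0^2-u_1'^2=v_0v_1$, and
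$$s^4f\equiv u_1'^3(\kappa u_1'+su_0)\pmod{s^2}.$$
The right-hand side is $G$-semistable for every $(s:\kappa)\in\PP^1$. So the map to $M^{GIT}$ becomes regular after blowing up $\{s=\kappa=0\}$, and it sends each exceptional $\PP^1$ onto $\Theta$. The quotient of this blow-up by $H$ and $s\mapsto-s$ is normal, and it is finite and birational over the graph. Hence it is $\tM$. The claim on stabilisers holds because $R$ and $v_0\leftrightarrow v_1$ fix $s$ and $\kappa$. Near $\calU_1$ the coefficient of $u_1^4$ is non-zero, and the same substitution shows that the map is already regular.
\end{proof}

\section{Cohomology of the GIT quotient}\label{sec:cohgit}

The aim of this section is the following result.

\begin{theorem}\label{thm:git}
We have
$$P_t(M^{GIT})=1+t^2+t^4+t^6+t^7+t^8+t^{10}+3t^{12}+2t^{14}+2t^{16}+t^{18}+t^{20}.$$
The group $H^{2r}$ is a sum of copies of $\QQ(-r)$, and $H^7=\QQ(-3)$.
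\end{theorem}

\subsection{General setting}
Put $p_n(t)=1+t^2+\dots+t^{2n-2}$.

\begin{lemma}\label{lem:torus}
Let $(\CC^*)^2\rtimes\zz$ act linearly on $\CC^m\oplus\CC^n\oplus\CC^n$, where the involution exchanges the factors of the torus and the last two summands. Assume that no weight of the second summand is proportional to a weight of the third. Then the quotients of $\CC^m\times(\CC^n\sm0)^2$ by the torus and by the whole group are Tate, and $P_t^c$ equals
$$t^{2m}p_n(t)^2\qquad\text{and}\qquad \tfrac12t^{2m}\big(p_n(t)^2+p_n(t^2)\big)$$
respectively.
\end{lemma}

\begin{proof}
The Euler classes $e_+,e_-$ of the last two summands are coprime. So the equivariant cohomology for the torus is $\QQ[c_1,c_2]/(e_+,e_-)$, with Poincar\'e polynomial $p_n(t)^2$. By the Koszul resolution, the involution has graded trace $(1-t^{4n})/(1-t^4)=p_n(t^2)$. The stabilisers are finite, so we conclude by Poincar\'e duality.
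\end{proof}

The space $Z_1\sm\{p\}$ is the case $(m,n)=(1,2)$, with the torus scaling $u_0,u_1$. Hence $Z_1$ and $Z$ are Tate, and
\begin{equation}\label{eq:Z}
P_t(Z_1)=1+t^2+t^4+t^6,\qquad P_t(Z)=1+2t^2+t^4+t^6.
\end{equation}

\subsection{Proof of Theorem \ref{thm:git}}
Let $c_1,c_2$ be the weights of $x,y$, and put
$$\alpha=c_1^2+c_2^2,\qquad\beta=c_1^2c_2^2,\qquad\gamma=c_1^2-c_2^2 .$$
In degrees at most 24 we have $H^*_G(X)=\QQ[\eta,\alpha,\beta]$, where the hyperplane class $\eta$ descends to an ample class on $M^{GIT}$.

Let first $k\geq13$. Then $H^k(M^{GIT})=H^k_c(S_0)$ is dual to $H_G^{20-k}(X^s)$. The locus $X\sm X^s$ has codimension 4. Its four components of that codimension, given by a quadruple point at a fixed point, are permuted transitively. Their sum has non-zero class in $H^8(X)$. By the Gysin sequence, $H^j_G(X^s)=H^j_G(X)$ for $j\leq7$. This gives the theorem for $k\geq13$.

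Let now $k\leq12$. An open half-plane through the origin contains at most 6 of the 13 weights. So the unstable locus has codimension at least 7, and $H^k_G(X^{ss})=H^k_G(X)$. Let $\pi:[X^{ss}/G]\to M^{GIT}$ be the quotient map and put $K=\tau_{\geq1}R\pi_*\QQ$. There is an exact sequence
\begin{equation}\label{eq:leray}
\cdots\to H^k(M^{GIT})\to H^k_G(X^{ss})\xrightarrow{\ \phi\ }H^k(K)\to H^{k+1}(M^{GIT})\to\cdots.
\end{equation}
By the slice theorem, the stalk of $R^j\pi_*\QQ$ at a polystable curve with stabiliser $G_B$ is $H^j(BG_B)$. This is a quotient of $H^j(BG)$. Along $Z_1\sm\{p\}$ the kernel is generated by $\gamma^2$, and along $Z_2\sm\{p\}$ by $\beta$. So the non-zero sheaves with $1\leq j\leq12$ are
$$R^4\pi_*\QQ=\QQ_Z\,\alpha,\qquad R^8\pi_*\QQ=\QQ_{Z_1}\beta\oplus\QQ_{Z_2}\gamma^2,\qquad R^{12}\pi_*\QQ=\QQ_{Z_1}\alpha\beta\oplus\QQ_{Z_2}\alpha\gamma^2 .$$
By \eqref{eq:Z}, $H^k(K)$ vanishes for odd $k$. The map $\phi$ commutes with $\eta$. The powers of $\eta$ span the cohomology of $Z_1$, $Z_2$ and $Z$, except for $H^2(Z)$. Hence $\phi$ is surjective for $k\neq6$. For $k=6$ its image is spanned by $\phi(\eta\alpha)\neq0$. We obtain
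\begin{center}
\begin{tabular}{r|ccccccc}
$k$&0&2&4&6&8&10&12\\ \hline \rule{0pt}{2.5ex}
$\dim H^k_G(X^{ss})$&1&1&2&2&4&4&6\\
$\dim H^k(K)$&0&0&1&2&3&3&3\\
rank of $\phi$&0&0&1&1&3&3&3
\end{tabular}
\end{center}
and the theorem follows from \eqref{eq:leray}.\qed

\section{Cohomology of the semi-toric compactification}\label{sec:semi}

We now pass from $M^{GIT}$ to $\hM$ and $\tM$.

\begin{theorem}\label{thm:semi}
The Betti numbers of $\hM$ and $\tM$, and the intersection Betti numbers of $M^{GIT}$, $\hM$ and $\tM$, are those of Theorem \ref{thm:main}. The groups of degree $2r$ are sums of copies of $\QQ(-r)$, and $H^7=\QQ(-3)$. The restriction $H^k(\hM)\to H^k(\hZ)$ has rank 2 for $k=2$ and $k=4$.
\end{theorem}

\subsection{General setting}
\begin{lemma}\label{lem:local}
Let a group with identity component $\CC^*$ act linearly on $V=V_0\oplus V_+\oplus V_-$, where $\CC^*$ has zero, positive and negative weights on the three summands and $\dim V_\pm=n$. Let $\pi$ be the map from the quotient stack to the GIT quotient $Y$. Then $IC_Y\cong\tau_{\leq2n-2}R\pi_*\QQ$.
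\end{lemma}

\begin{proof}
By taking invariants we may assume that the group is $\CC^*$. Then $Y=V_0\times C$, where $C$ is a quasi-homogeneous cone of dimension $2n-1$ with finite quotient singularities away from the vertex. So $IC_Y=\tau_{\leq2n-2}Rj_*\QQ$, where $j$ is the inclusion of the stable locus. The non-stable locus of $V$ has codimension $n$. Hence $R^k\pi_*\QQ\to R^kj_*\QQ$ is an isomorphism for $k\leq2n-2$.
\end{proof}

\begin{lemma}\label{lem:IH}
Let $Y$ be $M^{GIT}$, $\hM$ or $\tM$. Assume that for $k\geq10$ the group $H^k(Y)$ is pure of weight $k$. Then $IH^k(Y)\cong H^k(Y)$ for $k>10$, and $IH^{10}(Y)\cong H^{10}(Y)\oplus\QQ(-5)^2$.
\end{lemma}

\begin{proof}
Let $Y_1$ be the threefold $Z_1$, $\hZ_1$ or $\sigma^{-1}(\hZ_1)$. Outside $Y_1\cup Z_2$ the variety $Y$ has finite quotient singularities. At the points of $Y_1\cup Z_2$ other than $p$, Luna's slice has dimension 11 and the stabiliser contains an element inverting $\CC^*$. So Lemma \ref{lem:local} applies, with $n=4$ on $Y_1$ and $n=5$ on $Z_2$. Away from $p$, the higher cohomology sheaves of $IC_Y$ are therefore
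\begin{equation}\label{eq:stalks}
\calH^4=\QQ_{Y_1\cup Z_2}(-2),\qquad \calH^8=\QQ_{Z_2}(-4).
\end{equation}
The stalk at $p$ lies in degrees at most 9, hence in weights at most 9. Compare the Euler characteristics of $IH^*(Y)$ and $H^*(Y)$ in the Grothendieck group of Hodge structures. In weights at least 10 they differ only by $H^6_c(Y_1\sm\{p\})(-2)$ and $H^2_c(Z_2\sm\{p\})(-4)$. The lemma follows by purity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:semi}}
On a cone, a substitution $u_1\mapsto u_1+cu_0$ brings $f_0$ to one of the forms
$$u_1^4+a_2u_0^2u_1^2+a_3u_0^3u_1+a_4u_0^4,\qquad u_0u_1^3+a_3u_0^3u_1+a_4u_0^4 ,$$
and only the group $H$ remains. Lemma \ref{lem:torus}, with $(m,n)=(3,4)$ and $(2,4)$, shows that $S_1$ and $S_2$ are Tate, with
$$P^c_t(S_2)=t^4+t^6+2t^8+2t^{10}+2t^{12}+t^{14}+t^{16},\qquad P^c_t(S_1)=t^2P^c_t(S_2).$$
The threefold $\hZ_1$ is the disjoint union of $Z_1\sm\Theta$, of $\PP(2,3,4)$ minus a point, and of $\PP(2,3)$. So $\hZ_1$, $\hZ$ and $\hM_2$ are Tate, and
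\begin{equation}\label{eq:hZ}
\begin{gathered}
P_t(\hZ_1)=1+2t^2+2t^4+t^6,\qquad P_t(\hZ)=1+3t^2+2t^4+t^6,\\
P_t(\hM_2)=1+t^2+P^c_t(S_2).
\end{gathered}
\end{equation}

The classes $1,\eta,\eta^2,\eta^3$ are non-zero on $Z$. By Theorem \ref{thm:git} and \eqref{eq:Z}, the only non-zero groups $H^k_c(S_0)$ with $k<8$ are therefore $H^3_c=\QQ(-1)$ and $H^7_c=\QQ(-3)$. For $k\geq8$ they agree with $H^k(M^{GIT})$. In the exact sequence for $S_0\subset S$, the only connecting map that can be non-zero is $H^6_c(S_1\cup S_2)\to H^7_c(S_0)$. If $d\in\{0,1\}$ is its rank, then
$$P^c_t(S)=t^3+t^4+(2-d)t^6+(1-d)t^7+4t^8+5t^{10}+7t^{12}+5t^{14}+4t^{16}+2t^{18}+t^{20}.$$
For $k\geq8$ we have $H^k(\hM)=H^k_c(S)$. Lemma \ref{lem:IH} and Poincar\'e duality now give $IH^*(\hM)$, and likewise $IH^*(M^{GIT})$.

The exact sequence for $S\subset\hM$ shows that $H^1(\hM)=H^5(\hM)=0$ and that $H^{2r}(\hM)$ is pure of type $(r,r)$. In particular the even groups inject into $IH^*(\hM)$. In low degree the sequence reads
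$$0\to H^2(\hM)\to\QQ(-1)^3\to\QQ(-1)\to H^3(\hM)\to0 .$$
Since $\dim IH^2(\hM)=2$, we get $b_2=2$ and $b_3=0$. Next, $H^4(\hM)$ has dimension 3 and surjects onto $H^4(\hZ)$. The cube of an ample class $L$ is non-zero on $\hZ$, so $b_6=3-d$ and $b_7=1-d$. By hard Lefschetz, $L:H^4(\hM)\to H^6(\hM)$ is injective. Hence $d=0$.

Finally, by Proposition \ref{prop:graph} an ample class $\widetilde L$ on $\tM$ trivialises $R^2\sigma_*\QQ$ on $\hM_2$. This gives exact sequences
$$H^k(\hM)\to H^k(\tM)\to H^{k-2}(\hM_2)(-1)\to H^{k+1}(\hM).$$
By parity, the last map can be non-zero only for $k=6$. In that case its source is spanned by the image of $\widetilde L\cdot\sigma^*L^2$, so it vanishes too. Thus $P_t(\tM)=P_t(\hM)+t^2P_t(\hM_2)$, and Lemma \ref{lem:IH} gives $IH^*(\tM)$.\qed

\section{The boundary}\label{sec:bd}

Let $\Sigma=\hM\sm F$ be the locus of pairs that are not klt. In this section we prove:

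\begin{theorem}\label{thm:bd}
We have $P_t(\Sigma)=1+5t+10t^2+t^3+5t^4+2t^6$. The groups $H^{2r}(\Sigma)$ and $H^{2r+1}(\Sigma)$ are sums of copies of $\QQ(-r)$.
\end{theorem}

\subsection{The nine components}
The degenerations that occur go back to Shah \cite{Sha81}. We derive them here in the form we need, and index them by the pattern of Theorem \ref{thm:sterk}(iii).

Five components are copies of $\PP^1$. They are the images of the following pencils on the smooth quadric. In the first row only, the coordinates are chosen so that $\iota(x,y)=(1/x,1/y)$.
\begin{center}\small
\begin{tabular}{c|c|c|l}
&$f$&coordinate&special points\\ \hline \rule{0pt}{2.6ex}
$\Sigma_{12}$&$ax^3+bx^2y^2+axy^4$&$b^2/a^2$&$\xi_1\ (a=0)$, $\xi_2\ (b=\pm2a)$\\
$\Sigma_{14}$&$(1+x^2)^2(ay^4+by^2+a)$&$b^2/a^2$&$\xi_1\ (b=\pm2a)$, $\xi_4\ (a=0)$\\
$\Sigma_{245}$&$(1+xy+y^2)^2(a+bx^2)$&$b/a$&$\xi_2\ (a=-4b)$, $\xi_4\ (a=0)$, $\xi_5\ (b=0)$\\
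$\Sigma_{34}$&$(ax(1+y^2)+by(1+x^2))^2$&$a^2/b^2+b^2/a^2$&$\xi_3\ (b=\pm a)$, $\xi_4\ (ab=0)$\\
$\Sigma_{45}=Z_2$&$y^2(ax^4+bx^2+a)$&$b^2/a^2$&$\xi_4\ (b=\pm2a)$, $\xi_5=p\ (a=0)$
\end{tabular}
\end{center}
Here $\xi_1$ consists of four double lines, none of them an edge, and $\xi_2$ is a double curve of bidegree $(1,2)$ with its two tangent fibres. The other four components are the following irreducible closed subsets.
\begin{itemize}
\item $\Sigma_{55}=\hZ_1$.
\item $\Sigma_{35}$ is the image of the pairs with $B\geq2C$ for an invariant plane section $C$.
\item $\Sigma_{15}$ is the image of the pairs with $B=2E$, where $E$ is cut out by an invariant quadratic form.
\item $\Sigma_{13}$ is the image of the stable pairs of the form
\begin{equation}\label{eq:13}
Q:\ u_1^2+v_1^2+\ell(r_0,r_1)=0,\qquad f=\varphi(r_0,r_1),\qquad (r_0,r_1)=(u_0^2,v_0^2),
\end{equation}
where $\ell$ is linear and $\varphi$ is quadratic. That it is closed is shown in Lemma \ref{lem:pieces}.
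\end{itemize}

\begin{lemma}\label{lem:class}
The boundary $\Sigma$ is the union of these nine sets.
\end{lemma}

\begin{proof}
None of the listed pairs is klt, and the list contains $\hZ$. So let $(Q,B)$ be stable and not klt.

Suppose that $B=2D+B'$ with $D\neq0$ and $B'$ reduced. Then $D$ is invariant, so its equation is even or odd. On the cone, $D$ avoids the vertex. It is therefore a plane or quadric section whose equation involves $u_1$ or $u_1^2$, and the pair lies in $\Sigma_{35}$ or $\Sigma_{15}$. On the smooth quadric $D$ contains no edge, so up to symmetry its bidegree is $(2,0)$, $(1,1)$, $(1,2)$ or $(2,2)$. Normalising its equation by $G$, we obtain $\Sigma_{14}$, $\Sigma_{35}$, $\Sigma_{245}$ in the first three cases. In the last case we obtain $\Sigma_{15}$ or $\Sigma_{34}$, according to whether the equation is even or odd.

Suppose that $B$ is reduced. At some smooth point $P$ of $Q$ it then has a quadruple point, or a triple point with an infinitely near triple point. By stability $P\neq\iota P$. Let $\Lambda$ be the line joining these two points. If $\Lambda\subset Q$, then $\Lambda\subset B$ because $\Lambda\cdot B=4$. In that case $B-\Lambda$ meets $\Lambda$ with multiplicity at least 3 at both points, contradicting $(B-\Lambda)\cdot\Lambda\leq4$. So $\Lambda$ meets $Q$ transversally in $P$ and $\iota P$.

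If the points are quadruple, choose coordinates with $\Lambda=\{u_0=v_0=0\}$. Blowing up the two points gives a conic bundle over $\PP^1$, and $f$ is a section of four times the fibre class. Hence $f$ is an even quartic in $u_0,v_0$. Completing squares in the equation of $Q$ gives \eqref{eq:13}.

If the points are triple, suppose that the tangent direction of $B$ at $P$ is not along a line of $Q$. The plane section $C$ through $\Lambda$ with this tangent is then a smooth conic. Since $C\cdot B=8<6+3$, it lies in $B$. But then $B-C$ meets $C$ with multiplicity at least 4 at both points, while $(B-C)\cdot C=6$. So the tangent direction is along a line $\Lambda'\subset Q$. In the same way $\Lambda'\subset B$ and $(B-\Lambda')\cdot\Lambda'\geq4$. This excludes the cone, where this number is $\frac72$. Take $P=(0,0)$, $\Lambda'=\{x=0\}$ and $\iota(x,y)=(1/x,1/y)$. The singularity at $P$ forces $2i+j\geq6$ for all monomials $x^iy^j$ of $f$, and the one at $\iota P$ forces $2i+j\leq6$. So the pair lies in $\Sigma_{12}$.
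\end{proof}

\begin{lemma}\label{lem:pieces}
The sets $\Sigma_{13},\Sigma_{15},\Sigma_{35},\Sigma_{55}$ are projective and Tate. The first two have Poincar\'e polynomial $1+2t^2+t^4$, and the last two have $1+2t^2+2t^4+t^6$. Their non-empty pairwise intersections are $\Pi=\Sigma_{35}\cap\Sigma_{55}\cong\PP(1,2,2)$ and three disjoint copies of $\PP^1$:
$$K_1=\Sigma_{13}\cap\Sigma_{15},\qquad K_3=\Sigma_{13}\cap\Sigma_{35},\qquad K_5=\Sigma_{15}\cap\Sigma_{35}=\Sigma_{15}\cap\Sigma_{55}.$$
Each of the five curves meets the other components exactly in its special points. We have $\xi_i\in K_i$ for $i=1,3,5$, while $\xi_2$ and $\xi_4$ lie only on the curves.
\end{lemma}

\begin{proof}
\emph{The strictly polystable points.} A point of $\hZ$ lies in $\Sigma_{35}$ exactly when it lies in $\hZ_1$ and $f_0$ has a double factor. It lies in $\Sigma_{15}$ exactly when moreover $f_0$ is a square. Write $f_0=u_0^2(u_1^2+cu_0^2)$ and $g=g_0u_1^2+g_1u_0u_1+g_2u_0^2$. Then $(g_1:g_0g_2:cg_0^2)$ is defined precisely on the pairs in $\calU$, and it separates their closed orbits. It identifies $\Pi$ with $\PP(1,2,2)$, and $K_5$ with the line $cg_0^2=0$.

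\emph{The stable part of $\Sigma_{35}$.} Here $C$ is a smooth conic. We can write
$$g=u_0^2+\delta u_1^2,\qquad f=u_1^2(v_0^2+v_1^2+a_0u_0^2+a_1u_0u_1+a_2u_1^2),$$
and stability means $(a_1,a_2,\delta)\neq0$. Hence the triples $(Q,B,C)$ are parametrized by a finite quotient of $\CC\times\PP(1,2,2)$, which is finite over $S$. The conic $C$ is unique except at $\xi_3=[(1+xy)^2(x+y)^2]$, where $x\mapsto1/x$ exchanges the two choices. So $\Sigma_{35}\cap S$ is Tate with $P_t^c=t^2+t^4+t^6$.

\emph{The stable part of $\Sigma_{15}$.} The pair is stable exactly when $E$ avoids the fixed points. In particular it does not lie in $\Sigma_{35}$. On the smooth quadric, $E$ has equation $1+x^2y^2+r(x^2+y^2)+sxy$. Here $(r,s)\in\CC^*\times\CC$ is taken modulo a finite group, in which $x\mapsto1/x$ inverts $r$. On the cone, $E$ has equation $u_1^2+su_0^2+v_0^2+v_1^2$, with $s\in\CC$ modulo a finite group. These two strata are Tate, with $P^c_t$ equal to $t^4$ and $t^2$.

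\emph{The surface $\Sigma_{13}$.} The pair \eqref{eq:13} is stable unless $\varphi=r_i^2$, or $\ell=r_i$ divides $\varphi$, for some $i$. The remaining $(\ell,\varphi)$ form both the stable and the semistable locus of $\PP^1\times\PP^2$, for the linearization $\calO(1,1)$ and the action $(r_0,r_1)\mapsto(sr_0,s^{-1}r_1)$. The curve $B$ has just two quadruple points, except at the single point $\xi_1$, where $\varphi=\ell^2$. So $\Sigma_{13}$ is the quotient of the projective toric surface $(\PP^1\times\PP^2)\git\CC^*$ by $r_0\leftrightarrow r_1$. The unstable locus has codimension 2, so $H^2(\Sigma_{13})=H^2_{\CC^*}(\PP^1\times\PP^2)^{\zz}$ has dimension 2. The curve $K_1$ is given by $\varphi=(r_0+r_1)^2$, with $\ell$ arbitrary. The curve $K_3$ is given by $\varphi=r_1(r_0+cr_1)$ and $\ell=r_0+c'r_1$, with $(c:c')\in\PP^1$.

\emph{The curves.} A non-special member of $\Sigma_{12},\Sigma_{14},\Sigma_{245}$ or $\Sigma_{34}$ is stable and has no quadruple point. Its double part is, respectively, empty, two disjoint lines, a smooth curve of bidegree $(1,2)$, or a smooth curve with odd equation of bidegree $(2,2)$. This distinguishes it from the points of the other components. It also shows that $\xi_2$ lies only on $\Sigma_{12}$ and $\Sigma_{245}$. The points of $\Sigma_{45}$ were treated in the first paragraph.
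\end{proof}

Thus $\Sigma$ has nine irreducible components. It surjects onto the boundary of $M^{BB}$, which has nine irreducible curves. Consequently:
\begin{equation}\label{eq:nine}
\text{\emph{$\rho$ maps the nine components of $\Sigma$ onto nine distinct curves.}}
\end{equation}
Let $L$ be an ample class on $\hM$, and let $\lambda$ be the pull-back of an ample class on $M^{BB}$. By \eqref{eq:nine}, $\lambda$ is non-zero on each component, $\lambda^2$ vanishes on $\Sigma$, and $\lambda$ vanishes on $\Pi,K_1,K_3,K_5$. In particular $L,\lambda$ is a basis of $H^2$ for each of $\Sigma_{13},\Sigma_{15},\Sigma_{35},\Sigma_{55}$.

\subsection{Proof of Theorem \ref{thm:bd}}
The union $\Omega=\Sigma_{35}\cup\Sigma_{55}$ is Tate, with $P_t(\Omega)=1+3t^2+3t^4+2t^6$. Restricting to $\Pi$ shows that a class in $H^2(\Omega)$ has the same coefficient of $L$ on both components. The sets $\Omega,\Sigma_{13},\Sigma_{15}$ meet pairwise in the disjoint curves $K_i$. Consider the Mayer--Vietoris map
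$$H^k(\Omega)\oplus H^k(\Sigma_{13})\oplus H^k(\Sigma_{15})\to H^k(K_1)\oplus H^k(K_3)\oplus H^k(K_5).$$
For $k=0$ it is the coboundary map of a triangle. For $k=2$ it is the same map applied to the three coefficients of $L$. In both cases it has rank 2. So the union $\Omega'$ of these sets has $P_t(\Omega')=1+t+5t^2+t^3+5t^4+2t^6$.

To obtain $\Sigma$ we attach five spheres at finitely many points. The incidence graph of $\Omega'$, the five spheres, $\xi_2$ and $\xi_4$ is connected, with 8 vertices and 11 edges. So $b_2$ increases by 5, and $b_1$ increases by 4, in weight 0.\qed

\section{Cohomology of $M^{BB}$, of $F$ and of $M$}\label{sec:bb}

We can now treat the remaining rows of Theorem \ref{thm:main}.

\subsection{The period space and the Baily--Borel compactification}
\begin{prop}\label{prop:small}
We have $R\rho_*IC_{\hM}=IC_{M^{BB}}$. In particular $IH^*(M^{BB})=IH^*(\hM)$.
\end{prop}

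\begin{proof}
The complex $R\rho_*IC_{\hM}$ is self-dual and agrees with $IC_{M^{BB}}$ on $F$. So it suffices to show that its stalks vanish in degrees at least 9 at the general point of each boundary curve, and in degrees at least 10 everywhere. By \eqref{eq:nine}, each fibre of $\rho$ has dimension at most 2 and meets $Z_2$ in a finite set. By \eqref{eq:stalks}, the cohomology of $IC_{\hM}$ on a fibre therefore lies in degrees at most 8, or at most 9 if the fibre contains $p$.
\end{proof}

\begin{prop}\label{prop:F}
For $k\geq8$ we have $H^k_c(F)=H^k(\hM)$. The groups $H^0_c(F)$ and $H^1_c(F)$ vanish, and the remaining ones have the following associated graded for the weight filtration:
\begin{center}
\begin{tabular}{c|cccccc}
$k$&2&3&4&5&6&7\\ \hline \rule{0pt}{2.6ex}
$H^k_c(F)$&$\QQ^5$&$\QQ(-1)^8$&$\QQ(-1)\oplus\QQ(-2)$&$\QQ(-2)^3$&$\QQ(-3)^2$&$\QQ(-3)^2$
\end{tabular}
\end{center}
\end{prop}

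\begin{proof}
By Theorems \ref{thm:semi} and \ref{thm:bd}, we only need the rank of $H^k(\hM)\to H^k(\Sigma)$ for $k=2,4,6$. Since $\hZ\subset\Sigma$, the rank is 2 for $k=2$ and at least 2 for $k=4$. The class $\lambda^2\neq0$ lies in the kernel, so the rank for $k=4$ is exactly 2.

For $k=6$ the kernel contains $\lambda^2H^2(\hM)$. This subspace has dimension 2, by Proposition \ref{prop:small} and hard Lefschetz on $M^{BB}$. The class $L^3$ is not in the kernel, so the rank is 1.
\end{proof}

Since $F$ has finite quotient singularities, Poincar\'e duality gives $H^*(F)$.

\begin{prop}
We have $H^1(M^{BB})=H^3(M^{BB})=0$ and $H^2(M^{BB})=\QQ(-1)$. For $k\geq4$ we have $H^k(M^{BB})=H^k_c(F)$.
\end{prop}

\begin{proof}
The last assertion holds because the boundary $\partial$ of $M^{BB}$ is a curve. As $\rho$ has connected fibres, $H^1(M^{BB})$ injects into $H^1(\hM)=0$. So $H^1(\partial)$ injects into $H^2_c(F)=\QQ^5$. The incidence graph of Theorem \ref{thm:sterk}(iii) has 14 vertices and 18 edges, so $b_1(\partial)\geq5$ and this injection is bijective. We are left with
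$$0\to H^2(M^{BB})\to\QQ(-1)^9\to\QQ(-1)^8\to H^3(M^{BB})\to0 .$$
Thus $H^2(M^{BB})$ is pure and injects into the 2-dimensional space $H^2(\hM)$. Its image does not contain $L$, because $\rho$ contracts curves. Hence $b_2=1$ and $b_3=0$.
\end{proof}

\subsection{The moduli space}
\begin{theorem}\label{thm:M}
The non-zero cohomology groups of $M$ are
$$H^0=\QQ,\quad H^2=\QQ(-1),\quad H^{15}=\QQ(-8)^2,\quad H^{16}=\QQ(-9),\quad H^{17}=\QQ(-9)^4,\quad H^{18}=\QQ(-10)^3.$$
\end{theorem}

\begin{proof}
An even pair such that $B$ avoids the fixed points is stable. Let $A\subset S_0\cup S_1$ be the open set of these pairs, so that $M=A\sm\Sigma$.

On the smooth quadric, the condition is that the coefficients $a_{ij}$ of the four corner monomials are non-zero. Thus $H^*(A\cap S_0)$ is the $D_8$-invariant part of the cohomology of the torus $\CC^*$ with coordinate $a_{00}a_{44}/a_{04}a_{40}$. The element $x\mapsto1/x$ inverts this coordinate, so $A\cap S_0$ is acyclic. On the cone, we can normalise the coefficients of $u_1^4,v_0^4,v_1^4$ to 1, so $A\cap S_1$ is a finite quotient of $\CC^9$. Hence $A$ is Tate with $P^c_t(A)=t^{18}+t^{20}$.

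From the equations of Section \ref{sec:bd} we read off
$$A\cap\Sigma=(\Sigma_{13}\sm K_3)\cup(\Sigma_{15}\sm K_5)\cup(\Sigma_{12}\sm\{\xi_2\})\cup(\Sigma_{14}\sm\{\xi_4\}).$$
Each of the first two sets has $P_t^c=t^2+t^4$, and its group $H^2_c$ is spanned by $\lambda$. They meet in $K_1$, where $\lambda$ vanishes. By Mayer--Vietoris their union has $P^c_t=t+2t^2+t^3+2t^4$, with weights $0,2,2,4$. Its complement in $A\cap\Sigma$ consists of two copies of $\CC^*$, and the connecting maps vanish for weight reasons. So
$$H^k_c(A\cap\Sigma)=\QQ^3,\ \QQ(-1)^4,\ \QQ(-1),\ \QQ(-2)^2\qquad\text{for }k=1,2,3,4.$$
These are the groups $H^{k+1}_c(M)$. The only other non-zero ones are $H^{18}_c(A)$ and $H^{20}_c(A)$. We conclude by Poincar\'e duality.
\end{proof}

This finishes the proof of Theorem \ref{thm:main}.

\section{Polarizations of higher degree}\label{sec:higher}

In this section we prove Theorem \ref{thm:higher}, by repeating the calculation with twisted coefficients.

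\subsection{General setting}
The vectors $ae_1+be_2$ with $a\geq b\geq1$ lie in the fundamental chamber of the Weyl group of $U\oplus E_8(-1)$, which is the full group of isometries preserving the positive cone. Their stabiliser is $W(E_8)$ if $a>b$. If $a=b$ it is generated by $W(E_8)$ and $e_1\leftrightarrow e_2$. So for $a>b$ the map $F_h\to F$ is the double covering that orders the two elliptic pencils, that is, the two rulings of $Q$.

Let $\calU'\to\calU$ be the double covering which parametrizes rulings. It is branched over the smooth divisor of cones, hence smooth. Let $\epsilon$ be the anti-invariant part of the direct image of $\QQ$ under $\calU'\git\calG\to\hM$. Its stalk at a polystable pair vanishes if $Q$ is a cone or some automorphism exchanges the rulings, and has dimension 1 otherwise. We define $\epsilon$ on $M^{GIT}$ in the same way, using the subgroup $G'\subset G$ that preserves the rulings. The groups of Theorem \ref{thm:higher} are the sums of those of Theorem \ref{thm:main} and their anti-invariant parts, which we now compute.

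\begin{lemma}\label{lem:eps}
The groups $H^*(\hM,\epsilon)$ have Poincar\'e polynomial $t^7+t^8+t^{10}+t^{11}+2t^{12}+t^{14}+t^{16}$. Those of degree $2r$ and $2r+1$ are sums of copies of $\QQ(-r)$.
\end{lemma}

\begin{proof}
Both $u_0\leftrightarrow u_1$ and $v_0\leftrightarrow v_1$ exchange the rulings. So $\epsilon$ vanishes on $Z_1\supset\Theta$, and $H^*(\hM,\epsilon)=H^*(M^{GIT},\epsilon)$. We follow the proof of Theorem \ref{thm:git}. The anti-invariant part of $H^*_{G'}(X)$ is $\gamma\,\QQ[\eta,\alpha,\beta]$. The group $G'$ is transitive on the four fixed points, so the argument for $k\geq13$ gives $t^{14}+t^{16}$.

Let $\calL$ be the anti-invariant sheaf of the double covering of $Z_1$ that orders the roots of $g$. By Lemma \ref{lem:torus}, its only cohomology is $H^4(Z_1,\calL)=\QQ(-2)$. The involution $v_0\leftrightarrow v_1$ inverts $R$, while $u_0\leftrightarrow u_1$ centralises it. Hence the non-zero sheaves $R^j\pi_*\epsilon$ with $1\leq j\leq12$ are $\calL(-j/2)$ for $j=2,6,10$, and
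$$R^4\pi_*\epsilon=\QQ_{Z_2}\gamma,\qquad R^8\pi_*\epsilon=\QQ_{Z_2}\alpha\gamma,\qquad R^{12}\pi_*\epsilon=\QQ_{Z_2}\alpha^2\gamma\oplus\QQ_p\,\beta\gamma .$$
For $k=4,6,8,10,12$, the source of the twisted map $\phi$ has dimension $1,1,2,2,4$ and its target has dimension $1,2,1,2,2$. Both vanish for the other $k\leq12$. The map is surjective for $k=4,8,12$. For $k=6,10$ its source is $\eta$ times the source in degree $k-2$, so its rank is at most 1. The rank equals 1 because $\eta$ is non-zero on $Z_2$. The lemma follows from \eqref{eq:leray}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:higher}}
\emph{Ordinary cohomology.} The sheaf $\epsilon$ vanishes on $\Omega'$, because the normal forms of Section \ref{sec:bd} are preserved by the reflection $u_1\mapsto-u_1$ or $v_0\leftrightarrow v_1$. It has no cohomology on $\Sigma_{34}$, whose double covering is the line with coordinate $a^2/b^2$. On the rest of $\Sigma$ the curve $B$ distinguishes the two rulings, so $\epsilon$ is constant. This remaining locus consists of three copies of $\CC^*$ and one copy of $\CC$, the latter attached at $\xi_2$. So $H^*(\Sigma,\epsilon)$ has Poincar\'e polynomial $4t+4t^2$. By Lemma \ref{lem:eps} and duality, $H^*(F,\epsilon)$ has Poincar\'e polynomial
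$$t^4+t^6+2t^8+t^9+t^{10}+t^{12}+t^{13}+4t^{17}+4t^{18}.$$
By \eqref{eq:nine}, $\epsilon$ has finite support on each fibre of $\rho$. Hence the anti-invariant part of $H^*(M_h^{BB})$ is $H^*(\hM,\epsilon)$.

Since $x\mapsto1/x$ lies in $G'$, the proof of Theorem \ref{thm:M} gives $H^*_c(A,\epsilon)=0$. On $A\cap\Sigma$ the sheaf $\epsilon$ is constant on the two copies of $\CC^*$ and zero elsewhere. So $H^*(M,\epsilon)$ has Poincar\'e polynomial $2t^{17}+2t^{18}$.

\emph{Intersection cohomology.} Define $\calL$ on $\hZ_1$ again by ordering the roots of $g$. It vanishes on the cones, and the double covering of $\Theta$ is a line. So its only cohomology is still $H^4=\QQ(-2)$. Apply Lemma \ref{lem:local} to $\calU'$. Away from $p$, the higher cohomology sheaves of the anti-invariant part $IC(\epsilon)$ of the intersection complex are
$$\calH^2=\calL(-1),\qquad\calH^4=\QQ_{Z_2}(-2),\qquad\calH^6=\calL(-3),\qquad\calH^8=\QQ_{Z_2}(-4).$$
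We compare Euler characteristics as in Lemma \ref{lem:IH}. In weight 10 the groups $H^{10}(\hM,\epsilon)$ and $H^{11}(\hM,\epsilon)$ cancel, while $\calH^6$ and $\calH^8$ contribute one class each. By purity and duality, the cohomology of $IC(\epsilon)$ has Poincar\'e polynomial
$$t^4+t^6+2t^8+2t^{10}+2t^{12}+t^{14}+t^{16}.$$

It remains to check the support conditions of Proposition \ref{prop:small} for $IC(\epsilon)$. They hold if $H^4(\calL)$ vanishes on every fibre of $\rho|_{\hZ_1}$ and $H^3(\calL)$ vanishes on the general one. The $j$-invariant of $f_0$ defines a morphism $j:\hZ_1\to\PP^1$ with $j^{-1}(\infty)=\Pi$. Both $j^*\calO(1)$ and $\lambda$ vanish on $\Pi$ and $b_2(\hZ_1)=2$, so these classes are proportional. The fibres of $\rho|_{\hZ_1}$ are therefore finite unions of fibres of $j$. Over a finite value of $j$, the double covering is a quotient of $\PP^1\times\PP^1\to\PP^2$ by a finite group, so $\calL$ has cohomology only in degree 2. Over $\Pi$ the double covering is irreducible, so $H^4(\Pi,\calL)=0$. Hence the last polynomial is that of the anti-invariant part of $IH^*(M_h^{BB})$.\qed

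\begin{thebibliography}{AEGS25}

\bibitem[ADL23]{ADL23} K. Ascher, K. DeVleming and Y. Liu, \emph{K-moduli of curves on a quadric surface and K3 surfaces}, J. Inst. Math. Jussieu 22 (2023); arXiv:2006.06816.

\bibitem[AEGS25]{AEGS25} V. Alexeev, P. Engel, D. Z. Garza and L. Schaffler, \emph{Compact moduli of Enriques surfaces of degree 2}, Nagoya Math. J. 259 (2025), 581--624.

\bibitem[BBD82]{BBD82} A. Be\u{\i}linson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[COP23]{COP23} S. Canning, D. Oprea and R. Pandharipande, \emph{The Chow ring of the moduli space of degree 2 quasi-polarized K3 surfaces}, arXiv:2307.09284.

\bibitem[Del74]{Del74} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[For23]{For23} M. Fortuna, \emph{Cohomology of the moduli space of degree two Enriques surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 24 (2023), 839--878.

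\bibitem[GH16]{GH16} V. Gritsenko and K. Hulek, \emph{Moduli of polarized Enriques surfaces}, in: K3 surfaces and their moduli, Progr. Math. 315 (2016).

\bibitem[Hor78]{Hor78} E. Horikawa, \emph{On the periods of Enriques surfaces I, II}, Math. Ann. 234 and 235 (1978).

\bibitem[Kir86]{Kir86} F. Kirwan, \emph{Rational intersection cohomology of quotient varieties}, Invent. Math. 86 (1986).

\bibitem[KL89]{KL89} F. Kirwan and R. Lee, \emph{The cohomology of moduli spaces of K3 surfaces of degree 2, I and II}, Topology 28 (1989) and Proc. London Math. Soc. 58 (1989).

\bibitem[LO21]{LO21} R. Laza and K. O'Grady, \emph{GIT versus Baily--Borel compactification for K3's which are double covers of $\PP^1\times\PP^1$}, Adv. Math. 383 (2021); arXiv:1801.04845.

\bibitem[Loo03]{Loo03} E. Looijenga, \emph{Compactifications defined by arrangements II: locally symmetric varieties of type IV}, Duke Math. J. 119 (2003).

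\bibitem[Lun73]{Lun73} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem[Lun75]{Lun75} D. Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. 29 (1975).

\bibitem[Sai90]{Sai90} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[Sha81]{Sha81} J. Shah, \emph{Projective degenerations of Enriques' surfaces}, Math. Ann. 256 (1981).

\bibitem[She26]{She26} D. Shen, \emph{The MMP singularities of GIT versus Baily--Borel compactifications, II: locally symmetric varieties of type IV}, arXiv:2612.38639.

\bibitem[Ste91]{Ste91} H. Sterk, \emph{Compactifications of the period space of Enriques surfaces I}, Math. Z. 207 (1991).

\bibitem[Ste95]{Ste95} H. Sterk, \emph{Compactifications of the period space of Enriques surfaces II}, Math. Z. 220 (1995).

\bibitem[Xu25]{Xu25} C. Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.

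\end{thebibliography}

\end{document}
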